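\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rk}
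\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}

\title{Algebraic fibrings over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every ring $R$, when a virtually RFRS group of type $\FP_n(R)$ virtually algebraically fibres with kernel of type $\FP_n(R)$. The answer involves the $\ell^2$-Betti numbers over the prime fields and the $p$-adic behaviour of the monodromy on the $\ell^2$-homology of a rational fibre. Over skew-fields it reduces to a theorem of Fisher. Over the integers, we also show that a virtual map onto $\Z^k$ can be replaced by one with kernel of type $\FP_n(\Z)$ as soon as the finite-index subgroups of its kernel have finitely generated homology in degrees at most $n$.

As an application, a cubulated hyperbolic group that maps onto $\Z^2$ with kernel of type $\FP_n(R)$ virtually maps onto every $\Z^k$ with such a kernel. In particular, it cannot map onto $\Z^2$ with kernel of type $\FP_\infty(R)$.
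\end{abstract}

\maketitle

\section{Introduction}

We say that a group \emph{fibres over $\Z^k$ with kernel of type $\FP_n(R)$} if it has an epimorphism to $\Z^k$ whose kernel is of type $\FP_n$ over the ring $R$, and that it does so \emph{virtually} if one of its finite-index subgroups does. The target is not mentioned when $k=1$. The terminology comes from $3$-manifolds, where Stallings \cite{Sta} showed how to recover a bundle over the circle from a map to $\Z$ with finitely generated kernel. Agol \cite{Ago08} introduced residually finite rationally solvable (RFRS) groups in order to find such bundles in finite covers, and Kielak \cite{Kie20} proved that an infinite finitely generated virtually RFRS group virtually fibres with finitely generated kernel exactly when its first $\ell^2$-Betti number is zero.

Fisher extended this to all degrees and all characteristics. In his theorem, $b_i^{(2)}(G;\F)$ is the Betti number defined by the Hughes-free division ring $\D_{\F G}$; for $\F=\Q$ it is the usual $\ell^2$-Betti number.

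\begin{thm}[Fisher {\cite[Theorem B]{Fis}}]\label{thm:fisher}
For a skew-field $\F$ and a virtually RFRS group $G$ of type $\FP_n(\F)$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $b_i^{(2)}(G;\F)=0$ for $i\le n$;
\item $G$ virtually fibres with kernel of type $\FP_n(\F)$;
\item $G$ virtually maps onto $\Z$ with a kernel whose Betti numbers over $\F$ are finite in degrees $i\le n$.
\end{enumerate}
\end{thm}

Fisher, Italiano, and Kielak \cite{FIK} showed that, for groups of type $\FP_n(\Z)$, one virtual fibration can be made to work over all fields at once. For topological purposes, however, one needs a kernel of type $\FP_n(\Z)$, since this is the property that combines with finite presentability to give type $\mathtt F_n$. The passage from fields to integers is one of the steps in Kielak's programme for fibring manifolds of high dimension; see \cite{Kie25} and \cite[Remark 1.4]{Che}.

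The difficulty can be seen in the Laurent polynomial $2-t$. Its cokernel is finite-dimensional over every field, but over the integers it is $\Z[1/2]$. What goes wrong is that the eigenvalue of $t$ is not a $2$-adic unit. We will show that a noncommutative form of this phenomenon is the only further obstruction.

Let $H$ be a finitely generated RFRS group and let $p$ be a prime. From a RFRS chain we construct a valuation $v_p$ on $\D_{\Q H}$, whose value on an element of $\Z H$ is the exponent of the largest power of $p$ dividing it. Suppose that $H=N\rtimes\langle t\rangle$ with $N$ of type $\FP_n(\Q)$. For $i\le n$, the $\ell^2$-homology $H_i(N;\D_{\Q N})$ is a finite-dimensional vector space on which $t$ acts semilinearly. We call the monodromy \emph{$p$-integral} if, for each $i\le n$, it preserves a lattice over the valuation ring of $v_p$ in $\D_{\Q N}$ (Definition~\ref{def:integral}). The results below hold for any choice of chain.

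\begin{mainthm}\label{thm:A}
For a virtually RFRS group $G$ of type $\FP_n(\Z)$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $b_i^{(2)}(G;\F)=0$ for $i\le n$ and every prime field $\F$, and some virtual fibration with kernel of type $\FP_n(\Q)$ has $p$-integral monodromy for every prime $p$;
\item $G$ virtually fibres with kernel of type $\FP_n(\Z)$;
\item $G$ virtually maps onto $\Z$ with a kernel $N$ such that $H_i(N';\Z)$ is finitely generated for all $i\le n$ and all finite-index subgroups $N'\le N$.
\end{enumerate}
\end{mainthm}

The map in (2) is a perturbation of the one in (1) or (3), defined on a smaller subgroup. The role of the subgroups $N'$ is again visible on the level of chain complexes. The element $2y^2-3y+2$ of $\Z[y^{\pm1},t^{\pm1}]$ becomes a unit when $y$ acts trivially, although it is not a unit of any integral Novikov ring.

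The equivalence of (1) and (2) is a special case of a criterion valid over every ring, commutative or not. Call a prime $p$ \emph{deep} for $R$ if $p^rR\ne p^{r+1}R$ for all $r\ge0$. Every prime is deep for $\Z$, and none is deep for a skew-field.

\begin{mainthm}\label{thm:B}
Let $R$ be any ring and let $G$ be a virtually RFRS group of type $\FP_n(R)$. Then $G$ virtually fibres with kernel of type $\FP_n(R)$ if and only if both of the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b_i^{(2)}(G;\F)=0$ for $i\le n$ and every prime field $\F$ with $\F\otimes_\Z R\ne0$;
\item if there are deep primes for $R$, then some virtual fibration with kernel of type $\FP_n(\Q)$ has $p$-integral monodromy for all deep primes $p$.
\end{enumerate}
\end{mainthm}

The equivalence of (2) and (3) also has a more general form, in which the target has arbitrary rank and homotopical finiteness properties are included.

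\begin{mainthm}\label{thm:C}
Let $G$ be a virtually RFRS group of type $\FP_n(\Z)$ and let $k\ge1$. Then $G$ virtually fibres over $\Z^k$ with kernel of type $\FP_n(\Z)$ if and only if it virtually maps onto $\Z^k$ with a kernel $N$ all of whose finite-index subgroups have finitely generated integral homology in degrees $\le n$. If such an $N$ is finitely presented, then $G$ virtually fibres over $\Z^k$ with kernel of type $\mathtt F_n$.
\end{mainthm}

Our methods preserve finite presentability but do not produce it. They do show that one spare rank over $\Q$ is enough to pass from fields to the integers.

\begin{maincor}\label{cor:D}
Let $G$ be a virtually RFRS group of type $\FP_n(\Z)$. Suppose that $G$ virtually fibres over $\Z^{k+1}$ with kernel of type $\FP_n(\Q)$ and, for each prime $p$, over $\Z^k$ with kernel of type $\FP_n(\F_p)$. Then $G$ virtually fibres over $\Z^k$ with kernel of type $\FP_n(\Z)$.
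\end{maincor}

The monodromy condition is empty when the fibre has no $\ell^2$-homology in degrees $\le n$. Our applications rest on the fact that, in higher rank, a fibre with $\ell^2$-homology forces the group to contain a large Abelian subgroup.

\begin{mainthm}\label{thm:E}
Let $G$ be a finitely generated residually torsion-free nilpotent group, and let $\varphi\colon G\to\Z^k$ be an epimorphism with kernel $N$. If $0<b_i^{(2)}(N;\F)<\infty$ for some $i$ and some field $\F$, then $\varphi$ splits over a finite-index subgroup of $\Z^k$. In particular, $G$ contains $\Z^k$.
\end{mainthm}

Hyperbolic groups fibring over $\Z^k$ with $k\ge2$ have been constructed by Kropholler and Llosa Isenrich \cite{KLI} and by Llosa Isenrich and Py \cite{LIP}. The next result applies to all cubulated hyperbolic groups, by the work of Agol \cite{Ago13} and Haglund--Wise \cite{HW}.

\begin{maincor}\label{cor:F}
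Let $R$ be a ring, and let $G$ be a group that virtually embeds in a right-angled Artin group and does not contain $\Z^2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $G$ virtually fibres over $\Z^2$ with kernel of type $\FP_n(R)$, then it does so over $\Z^k$ for every $k\ge1$.
\item $G$ does not virtually fibre over $\Z^2$ with kernel of type $\FP_\infty(R)$.
\end{enumerate}
\end{maincor}

Several of the ideas we use have earlier sources. That $\D_{\F G}$ is covered by Novikov rings of finite-index subgroups is due to Kielak \cite{Kie20} and Jaikin-Zapirain \cite[Appendix]{JZ}, and Okun and Schreve \cite{OS} reformulated this using lexicographic orders. We need a $p$-adic version of their result. Its proof uses monotone operators on formal series, a device of Dubrovin (see \cite{Gra}). For modules over Abelian groups, the importance of valuations of the coefficient ring was discovered by Bieri and Groves \cite{BG}. Condition (3) of Theorem~\ref{thm:A} is in the spirit of the detection of fibred $3$-manifolds by twisted Alexander polynomials, due to Friedl and Vidussi \cite{FV}; see \cite{HK,LS} for related work on groups. Finally, the proof of Theorem~\ref{thm:E} adapts the trailing coefficient modules of Brookes and Groves \cite{BrG} and a geometric argument of Bieri and Strebel \cite{BS}.

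\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts about Novikov homology, change of coefficients, and Hughes-free division rings. In Section~\ref{sec:expansions} we expand the elements of $\D_{\Q G}$ as periodic matrices with $p$-adic entries, which defines $v_p$. Section~\ref{sec:main} perturbs a rational fibration with $p$-integral monodromy to a fibration over $\Z_{(p)}$ and deduces Theorem~\ref{thm:B}. In Section~\ref{sec:alexander} we detect the monodromy condition in finite covers, and prove Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:D}. Theorem~\ref{thm:E} and Corollary~\ref{cor:F} are proved in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Rings are associative and unital, the coefficient ring $R$ is nonzero, and $n\ge1$. We write $\Z_{(p)}$ for the localisation of $\Z$ at $p$ and $\Z_p$ for its completion.

\subsection{Acyclicity and finiteness properties}
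Let $C_\bullet$ be a based free resolution of the trivial left $RG$-module $R$. If $G$ is of type $\FP_n(R)$, we take $C_i$ finitely generated for $i\le n$. Given a ring homomorphism $RG\to S$, we say that $G$ is \emph{$n$-acyclic over $S$} if $H_i(G;S)=H_i(S\otimes_{RG}C_\bullet)$ vanishes for $i\le n$.

This is equivalent to the existence of a \emph{contraction}, that is, an $S$-linear map $s$ of degree one with $\partial s+s\partial=1$ in degrees $\le n$. It is enough that $\partial s+s\partial$ be invertible in those degrees. Hence $n$-acyclicity passes along ring homomorphisms $S\to S'$. For groups of type $\FP_n(R)$, a contraction involves only finitely many elements of $S$. All identities between maps of resolutions are understood to hold in degrees $\le n$.

For a character $\chi\colon G\to\R$, the Novikov ring $\widehat{RG}^\chi$ consists of the formal sums $\sum r_gg$ with only finitely many nonzero terms below each level of $\chi$. If $\chi=0$ this is $RG$, over which $G$ is not $0$-acyclic. The following theorem goes back to Sikorav, Bieri--Renz, and Schweitzer.

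\begin{thm}[{\cite[Theorems 5.3 and 6.5]{Fis}}]\label{thm:sikorav}
Let $G$ be of type $\FP_n(R)$ and let $[G,G]\le N\le G$. Then $N$ is of type $\FP_n(R)$ if and only if $G$ is $n$-acyclic over $\widehat{RG}^\chi$ for every nonzero character $\chi$ vanishing on $N$.
\end{thm}

By truncating a contraction, and by summing a geometric series for the converse, one sees that $G$ is $n$-acyclic over $\widehat{RG}^\chi$ if and only if there is a map $s$ over $RG$ with
\begin{equation}\label{eq:trunc}
\partial s+s\partial=1-P,\qquad\text{where }\chi>0\text{ on the support of every entry of }P.
\end{equation}
The next lemma is a variant of an observation in \cite{FIK}.

\begin{lem}\label{lem:spread}
Let $R$ have characteristic zero and let $G$ be of type $\FP_n(R)$. If $[G,G]\le N\le G$ and $N$ is of type $\FP_n(\Q)$, then $N$ is of type $\FP_n(R[1/m])$ for some $m\ge1$.
\end{lem}

\begin{proof}
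The group $N$ is of type $\FP_n$ over $\Q\otimes R=\varinjlim R[1/m]$. For each nonzero $\chi$ vanishing on $N$, we therefore have a solution of \eqref{eq:trunc} over some $R[1/m]G$. It remains a solution for all nearby characters. By compactness of the sphere of such characters, one $m$ suffices.
\end{proof}

\begin{lem}\label{lem:rings}
Let $R$ be a ring and let $N$ be a group.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $N$ is of type $\FP_n(R)$, then it is of type $\FP_n(\F)$ for each prime field $\F$ with $\F\otimes R\ne0$, and of type $\FP_n(\Z_{(p)})$ for each deep prime $p$.
\item Let $m\ge1$ be such that $R[1/m]=0$ or $N$ is of type $\FP_n(R[1/m])$. Suppose that $N$ is of type $\FP_n(\F_p)$ for each $p\mid m$ with $pR\ne R$, and of type $\FP_n(\Z_{(p)})$ for each deep $p\mid m$. Then $N$ is of type $\FP_n(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_\alpha$ range over the cocompact subcomplexes of a contractible free $N$-complex. Let $\mathcal C$ be the class of Abelian groups $M$ such that for every $\alpha$ there is a $\beta$ for which $\widetilde H_i(X_\alpha;M)\to\widetilde H_i(X_\beta;M)$ is zero for all $i<n$. By Brown's criterion \cite[Theorem 2.2]{Bro}, whose proof applies to any coefficient ring, a ring $S$ lies in $\mathcal C$ if and only if $N$ is of type $\FP_n(S)$. This property passes along ring homomorphisms. The class $\mathcal C$ is closed under extensions and under direct sums of copies of one group. It is also closed under pure subgroups, whose inclusions are injective on homology by the universal coefficient theorem.

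For (1), a prime field $\F$ is a direct summand of $\F\otimes R$ when the latter is nonzero. If $p$ is deep, then $\Z/p^r\to R/p^rR$ is injective for all $r$, so $\Z_{(p)}$ is a pure subgroup of $R_{(p)}=\Z_{(p)}\otimes R$.

For (2), put $M_p=R_{(p)}$ if $p$ is deep. Otherwise $p^r=p^{2r}x$ for some $r\ge1$ and $x\in R$. Then $R$ is the direct sum of $p^rR$ and the annihilator of $p^r$, so $R\cong R[1/p]\oplus M_p$ with $M_p=R/p^rR$. In both cases $M_p\in\mathcal C$ for $p\mid m$, and $\widetilde H_i(X_\alpha;R)\to\widetilde H_i(X_\alpha;M_p)$ is injective on $p$-torsion. Localisation at $m$ kills only $m$-power torsion. Thus $R\to R[1/m]\oplus\bigoplus_{p\mid m}M_p$ is injective on homology, and $R\in\mathcal C$.
\end{proof}

\begin{lem}\label{lem:support}
Let $G$ be of type $\FP_n(R)$, and let $RG\to S$ be a homomorphism to a commutative Noetherian ring. A prime $\fq$ of $S$ lies outside the support of $\bigoplus_{i\le n}H_i(G;S)$ if and only if $G$ is $n$-acyclic over the residue field of $\fq$.
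\end{lem}

\begin{proof}
The first condition says that $G$ is $n$-acyclic over $S_\fq$, so it implies the second. Conversely, the lowest nonzero homology module over $S_\fq$ commutes with base change, and Nakayama's lemma applies to it if its degree is at most $n$.
\end{proof}

\subsection{Hughes-free division rings}
Let $\F$ be a field and let $G$ be locally indicable. Suppose that $\F G$ is embedded in a skew-field so that, for every $L\le G$, elements from distinct cosets $Lg$ are linearly independent over the sub-skew-field generated by $\F L$. Then the sub-skew-field generated by $\F G$ is \emph{Hughes-free}. By Hughes's theorem \cite{Hug} it does not depend on the embedding, and it is denoted by $\D_{\F G}$. We abbreviate $\D_{\Q G}$ to $\D_G$ and set $b_i^{(2)}(G;\F)=\dim_{\D_{\F G}}H_i(G;\D_{\F G})$.

For residually poly-$\Z$ groups, and in particular for the RFRS groups considered here, $\D_{\F G}$ exists and has the following properties; see \cite[Corollary 1.3 and Proposition 2.2]{JZ} and \cite[Section 2 and Lemma 6.3]{Fis}.
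\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $L\trianglelefteq G$, then $\D_{\F L}$ and $G$ generate a crossed product $\D_{\F L}*(G/L)$ inside $\D_{\F G}$, and $H_i(G;\D_{\F L}*(G/L))=H_i(L;\D_{\F L})$. If $G/L\cong\Z^r$, the crossed product is a Noetherian domain with Ore field $\D_{\F G}$.
\item\label{D2} Passing to a finite-index subgroup multiplies $b_i^{(2)}(G;\F)$ by the index. This extends the definition to virtually RFRS groups.
\item\label{D3} The rank of a matrix over $\F G$, computed over $\D_{\F G}$, is at least its rank over any skew-field $E$ to which $\F G$ maps. Hence, if $G$ is of type $\FP_n(\F)$, then $b_i^{(2)}(G;\F)\le\dim_EH_i(G;E)$ for $i\le n$.
\end{enumerate}

\subsection{RFRS groups and towers}
A group $G$ is \emph{RFRS} if it has finite-index normal subgroups $G=G_0\ge G_1\ge\cdots$ with trivial intersection such that $G_{j+1}$ contains the kernel of $G_j\to H_1(G_j;\Q)$. It will be convenient to record the Abelian quotients that we use.

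\begin{defn}[tower]
A \emph{tower} on $G$ consists of finite-index normal subgroups $G=G_0\ge G_1\ge\cdots$ with trivial intersection, together with normal subgroups $K_j$ of $G$ such that $K_{j+1}\le K_j\le G_{j+1}$ and $A_j=G_j/K_j$ is free Abelian of finite rank. We put $Q_j=G/K_j$ and $K_{-1}=G$.
\end{defn}

A group with a tower is RFRS, and $Q_j$ is poly-$\Z$ because $K_{l-1}/K_l\le A_l$ for all $l$. A RFRS chain in a finitely generated group gives the \emph{standard tower}, in which $K_j$ is the kernel of $G_j\to H_1(G_j;\Q)$. Subgroups inherit towers by intersection. When we replace $G$ by $G_j$, we discard the first $j$ levels. Homomorphisms defined on $A_j$ are also regarded as defined on $G_j$, and their kernels are taken in $G_j$ unless we say otherwise.

We will use the following observation repeatedly. Let $L$ be the kernel of an epimorphism $A_j\to\Z^r$, and let $l\ge j$. If $L'$ is the kernel of an epimorphism $(L\cap G_l)/K_l\to\Z^{r'}$, then $L'$ is also the kernel of an epimorphism $A_l\to\Z^{r+r'}$. Indeed, $G_l/L'$ is an Abelian extension of $\Z^r$ by $\Z^{r'}$.

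\section{Periodic matrices and \texorpdfstring{$p$}{p}-adic valuations}\label{sec:expansions}

In this section $G$ is a group with a fixed tower.

\subsection{Periodic matrices}
For each $l$, choose a total order on the group $A_l$ and a function $f_l\colon G\to A_l$ with $f_l(hg)=hK_l+f_l(g)$ for $h\in G_l$. We take $f_0$ to be the quotient map. Order $\Gamma_j=A_0\times\dots\times A_j$ lexicographically and put $f^j=(f_0,\dots,f_j)$.

The \emph{$j$-degree} of a pair $(g,g')$ is $f^j(g')-f^j(g)$. It is unchanged when the pair is multiplied on the left by an element of $G_j$. If $g'g^{-1}\in K_{l-1}\smallsetminus K_l$ with $l\le j$, then the first nonzero coordinate of the $j$-degree is the class of $g'g^{-1}$ in $A_l$. So $f^j$ induces an injection $Q_j\to\Gamma_j$, and the resulting order on $Q_j$ is invariant under right multiplication.

Any finite set of positive elements of $\Gamma_j$ is sent to positive integers by some homomorphism $\Gamma_j\to\Z$ (see \cite[Section 2]{OS}). A \emph{grid} is a subset of $F+S$, where $F\subset\Gamma_j$ is finite and $S$ is a monoid generated by finitely many positive elements. Finite unions and sums of grids are grids, and an element is a sum of elements of two given grids in only finitely many ways. By Dickson's lemma, grids are well-ordered, and a grid of positive elements is contained in a monoid generated by finitely many positive elements.

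\begin{defn}
Let $\M_j(R)$ be the set of matrices $x\colon G\times G\to R$ such that
\begin{enumerate}[label=(\roman*)]
\item $x(hg,hg')=x(g,g')$ for all $h\in G_j$;
\item the $j$-degrees of the nonzero entries of $x$ form a grid;
\item each row has only finitely many nonzero entries of each $j$-degree.
\end{enumerate}
Define $\overline\M_j(R)$ in the same way using matrices $Q_j\times Q_j\to R$.
\end{defn}

Both are rings under matrix multiplication, which involves only finite sums. We embed $RG$ in $\M_j(R)$ by letting the $(g,g')$ entry of an element be its coefficient at $g^{-1}g'$. Similarly $RQ_j\subset\overline\M_j(R)$. Summing each row over the cosets of $K_j$ gives a ring homomorphism
\[
\pi_j\colon\M_j(R)\to\overline\M_j(R)
\]
extending $RG\to RQ_j$. If all nonzero entries of $P$ have positive $j$-degree, then $1-P$ is invertible, with inverse $\sum_{r\ge0}P^r$. Indeed, the degrees of $P$ lie in a monoid on whose generators some $\theta\colon\Gamma_j\to\Z$ is positive, and then $\theta\ge r$ on the degrees of $P^r$. The same holds for finite square matrices over these rings.

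A homomorphism $\theta\colon\Gamma_j\to\R$ determines a character of $A_j$, namely
\[
\eta(h)=\theta\bigl(f^j(h)-f^j(1)\bigr),\qquad h\in G_j.
\]

\begin{defn}\label{def:eventually}
A statement about characters holds for \emph{almost all $\eta$} if, for every sufficiently large $j$, there is a finite set $F_j$ of positive elements of $\Gamma_j$ such that it holds for the character of each $\theta\colon\Gamma_j\to\R$ that is positive on $F_j$.
\end{defn}

Finitely many such statements hold simultaneously for almost all $\eta$, and in particular for some integer-valued $\eta$. Reversing all the orders replaces $\eta$ by $-\eta$. We say that the orders \emph{refine} $\varphi\colon A_0\to\Z$ if $\varphi$ is non-negative on the positive elements of $A_0$. In that case, if $\theta$ is positive on $F_j$, then so is $\theta+\lambda\varphi$ for every real $\lambda\ge0$, and the corresponding character is $\eta+\lambda\varphi$.

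Let $g_1,\dots,g_d$ represent the cosets of $G_j$. We may rewrite $x\in\M_j(R)$ as the $d\times d$ matrix with entries
\begin{equation}\label{eq:block}
x_{ab}=\sum_{h\in G_j}x(g_a,hg_b)\,h.
\end{equation}
This respects products, and on $RG$ it describes right multiplication on the free $RG_j$-module $RG$. If the degrees of $x$ lie in $F+S$ and $\theta$ is positive on the generators of $S$, then each $x_{ab}$ belongs to $\widehat{RG_j}^\eta$.

\begin{lem}\label{lem:novikov}
Let $G$ be of type $\FP_n(R)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $G$ is $n$-acyclic over $\M_j(R)$ for all large $j$, both for the chosen orders and for their reverses. Then almost all integer-valued $\eta$ are nonzero with kernel of type $\FP_n(R)$.
\item The hypothesis of \textup{(1)} holds if the orders refine a nonzero $\varphi\colon A_0\to\Z$ with kernel of type $\FP_n(R)$.
\end{enumerate}
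\end{lem}

\begin{proof}
For almost all $\eta$, formula \eqref{eq:block} turns a contraction over $\M_j(R)$ into a contraction of $\widehat{RG_j}^\eta\otimes_{RG_j}C_\bullet$. The reversed orders do the same for $-\eta$, so (1) follows from Theorem~\ref{thm:sikorav}. For (2), the entries of the map $P$ in \eqref{eq:trunc}, taken with $\chi=\varphi$, have positive $j$-degree. Hence $1-P$ is invertible over $\M_j(R)$. The reversed orders refine $-\varphi$, and the same argument applies to them.
\end{proof}

\subsection{A skew-field of periodic matrices}
Let $\fo$ be either a field or $\Z_p$, with maximal ideal $\mathfrak m$, residue field $\kappa$, and field of fractions $\mathbb K$. Put
\[
\mathcal B_j=\mathbb K\otimes_\fo\varprojlim_r\M_j(\fo/\mathfrak m^r),\qquad
\overline{\mathcal B}_j=\mathbb K\otimes_\fo\varprojlim_r\overline\M_j(\fo/\mathfrak m^r).
\]
These are rings of matrices with entries in $\mathbb K$, and $\pi_j$ extends to them. The product in $\mathcal B_j$ is given by convergent sums that do not depend on $j$. Call a matrix \emph{primitive} if its entries lie in $\fo$ but not all in $\mathfrak m$. Each nonzero element is a scalar multiple of a primitive one.

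A matrix $x$ in $\M_j(\kappa)$ or $\overline\M_j(\kappa)$ is \emph{pivoted} if each row $g$ has a unique nonzero entry of least $j$-degree, say in column $\sigma(g)$, and $\sigma$ is a bijection. Let $\mu$ be the monomial matrix formed by these entries. Then $x=\mu(1-P)$ with $P$ of positive degree, so
\begin{equation}\label{eq:inverse}
x^{-1}=\sum_{r\ge0}P^r\mu^{-1}.
\end{equation}

The pivoted elements of $\overline\M_j(\kappa)$ for which $\sigma$ is increasing form a group: the pivot function of a product is the composite of the pivot functions, and that of \eqref{eq:inverse} is $\sigma^{-1}$. This group contains every nonzero $a\in\kappa Q_j$. Indeed, the pivot function of $a$ is $q\mapsto\min(q\supp a)$, and a pointwise minimum of finitely many increasing bijections is an increasing bijection.

By completeness, it follows that every primitive element of $\fo Q_j$ has an inverse in $\overline{\mathcal B}_j$ with entries in $\fo$. Thus the Ore field $E_j$ of the Noetherian domain $\mathbb KQ_j$ embeds in $\overline{\mathcal B}_j$. A primitive element of $E_j$ is a fraction $b^{-1}a$ of primitive elements of $\fo Q_j$, so its reduction modulo $\mathfrak m$ is pivoted and lies in the Ore field of $\kappa Q_j$.

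\begin{defn}
Let $\E(\fo)$ be the ring of matrices $x\colon G\times G\to\mathbb K$ such that $x\in\mathcal B_j$ and $\pi_j(x)\in E_j$ for all large $j$.
\end{defn}

This ring contains $\mathbb KG$. By the preceding paragraph, reduction modulo $p$ sends those elements of $\E(\Z_p)$ that have entries in $\Z_p$ into $\E(\F_p)$.

\begin{prop}\label{prop:E}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every primitive element of $\E(\fo)$ has a primitive inverse in $\E(\fo)$. In particular, $\E(\fo)$ is a skew-field.
\item Let $\F\subset\mathbb K$ be a subfield and let $L\le G$. The sub-skew-field generated by $\F L$ is $\D_{\F L}$. Each of its elements $x$ is supported on pairs with $g^{-1}g'\in L$, and $\pi_j(x)$ lies in the Ore field of $\F[LK_j/K_j]$ for all large $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x$ be primitive, with reduction $\bar x$, and fix $l$ such that $\bar x\in\M_l(\kappa)$. In a nonzero row $g$ of $\bar x$, the nonzero entries of least $l$-degree occupy a finite set $Y_g$ of columns. Up to left translation there are finitely many sets $Y_g$, so for large $j$ they all inject into $Q_j$. Since the order on $\Gamma_j$ is lexicographic, each nonzero row $g$ then has a unique nonzero entry of least $j$-degree. Its column $\sigma(g)$ is the same for all large $j$.

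Consequently the row $gK_j$ of $\pi_j(\bar x)$ is nonzero exactly when the row $g$ of $\bar x$ is, and then its least entry is in column $\sigma(g)K_j$. In particular, $\pi_j(x)$ is a primitive element of $E_j$, so $\pi_j(\bar x)$ is pivoted. Therefore $\bar x$ has no zero row and $\sigma$ induces a bijection of $Q_j$. As $\sigma$ commutes with left multiplication by $K_j$, it is a bijection of $G$.

We have shown that $\bar x$ is pivoted in $\M_j(\kappa)$ for all large $j$, and its inverse \eqref{eq:inverse} does not depend on $j$. Lift this inverse entry by entry to a matrix $y$, using a section $\kappa\to\fo$ that fixes $0$. Then $xy$ and $yx$ are congruent to $1$ modulo $\mathfrak m$, and so are invertible by completeness. Hence $x$ has a primitive inverse, which lies in $\mathcal B_j$ for all large $j$ and satisfies $\pi_j(x^{-1})=\pi_j(x)^{-1}\in E_j$.

(2) Let $\rho$ be the operation that sets to zero all entries with $g^{-1}g'\notin L$. If $\rho(x)=x$ and $x\ne0$, then $x\rho(x^{-1})=\rho(1)=1$, so $\rho(x^{-1})=x^{-1}$. It follows that the elements with the two stated properties form a sub-skew-field containing $\F L$. Translates of such elements by representatives of distinct cosets of $L$ have disjoint supports. This holds for every subgroup, so the embedding is Hughes-free.
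\end{proof}

Taking $\fo$ to be a field, we recover the fibring statement of Theorem~\ref{thm:fisher} in the form given by Okun and Schreve \cite{OS}.

\begin{cor}\label{cor:field}
Let $\F$ be a field, and let $G$ be of type $\FP_n(\F)$ and $n$-acyclic over $\D_{\F G}$. Then almost all integer-valued $\eta$ are nonzero with kernel of type $\FP_n(\F)$.
\end{cor}

\begin{proof}
For any choice of orders, the finitely many entries of a contraction over $\D_{\F G}\subset\E(\F)$ lie in $\M_j(\F)$ for all large $j$. Now apply Lemma~\ref{lem:novikov}.
\end{proof}

\begin{defn}[$p$-adic valuation]
For $x\in\D_G\subset\E(\Z_p)$, let $v_p(x)$ be the least $p$-adic valuation of an entry of $x$. We define $v_p$ on $E_j$ in the same way.
\end{defn}

By Proposition~\ref{prop:E}(1), $v_p$ is a valuation, it vanishes on $G$, and $v_p(x)=v_p(\pi_j(x))$ for large $j$. It does not depend on the orders. Indeed, on the Ore field of $\Z Q_j$ it is determined by divisibility in $\Z Q_j$, and for large $j$ the element $\pi_j(x)$ is obtained by evaluating there any rational expression for $x$.

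\section{Integral monodromy and the main result}\label{sec:main}

Let $G$ be a group with a tower, and let $\varphi\colon A_0\to\Z$ be an epimorphism whose kernel $N\le G$ is of type $\FP_n(\Q)$. Choose $t\in G$ with $\varphi(t)=1$, and fix a prime $p$. We write
\[
\cR=\D_N[t^{\pm1}]\subset\D_G,\qquad \cO=\{x\in\D_N: v_p(x)\ge0\},
\]
where polynomials and series in $t$ are twisted by conjugation. Each nonzero element of $\cO$ is a power of $p$ times a unit. So $\cO$ is Noetherian, $\cO/p\cO$ is a skew-field, and $\cO[1/p]=\D_N$. For $i\le n$, the $\cR$-module $H_i(G;\cR)=H_i(N;\D_N)$ is finite-dimensional over $\D_N$.

\begin{defn}[integral monodromy]\label{def:integral}
The monodromy of $\varphi$ is \emph{$p$-integral} if, for each $i\le n$, the $\D_N$-vector space $H_i(N;\D_N)$ is spanned by a finitely generated $\cO$-submodule $W$ with $tW=W$.
\end{defn}

The ring $\cR$ is a left and right principal ideal domain. Let $C'_\bullet\subset C_\bullet$ consist of the modules $C_i$ for $i\le n$ and the span of finitely many basis elements of $C_{n+1}$, chosen so that $H_i(\cR\otimes C'_\bullet)=H_i(G;\cR)$ for $i\le n$. Submodules of free $\cR$-modules are free, and matrices over $\cR$ can be diagonalised \cite[Chapter 3]{Jac}. So $\cR\otimes C'_\bullet$ is a finite direct sum of complexes
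\begin{equation}\label{eq:elementary}
0\to\cR\xrightarrow{\ \cdot u\ }\cR\to0\qquad(u\ne0)
\end{equation}
and a free module in degree $n+1$. There are no free summands in lower degrees, because the homology there is finite-dimensional. We scale each $u$ to be \emph{primitive}, that is, to lie in $\cO[t^{\pm1}]\smallsetminus p\cO[t^{\pm1}]$.

\begin{lem}\label{lem:gauss}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $u$ be primitive. If $\cR u$ contains an element of $\cO[t^{\pm1}]$ whose lowest coefficient is a unit of $\cO$, then the lowest coefficient of $u$ is a unit of $\cO$. The same holds for highest coefficients.
\item The monodromy is $p$-integral if and only if the lowest and highest coefficients of each $u$ in \eqref{eq:elementary} are units of $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Products of primitive elements are primitive, because $(\cO/p\cO)[t^{\pm1}]$ is a domain. So if the element in (1) is $u'u$, then $u'$ is primitive. Comparing extreme coefficients proves (1).

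If the extreme coefficients of $u$ are units, then the image of $\cO[t^{\pm1}]$ in $\cR/\cR u$ is finitely generated over $\cO$, and the sum of these images is a suitable $W$. Conversely, suppose that $W$ exists, and let $v$ be the class of $1$ in the summand $\cR/\cR u$. Then $\cO[t^{\pm1}]v$ lies in some $p^{-e}W$, so it is a Noetherian $\cO$-module. Hence some $t^{-r}v$ is an $\cO$-linear combination of $t^{1-r}v,\dots,v$, and likewise with $t^{-1}$ in place of $t$. Now apply (1).
\end{proof}

\begin{prop}\label{prop:series}
Suppose that $G$ is of type $\FP_n(\Z_{(p)})$ and $n$-acyclic over $\D_{\F_pG}$, and that the monodromy is $p$-integral. Then $G$ is $n$-acyclic over the ring of Laurent series $S=\cO(\!(t)\!)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:gauss}, each $u$ in \eqref{eq:elementary} is invertible in $S$. As $\cR\subset S[1/p]$, the group $G$ is $n$-acyclic over $S[1/p]$. So each element of $H_i(G;S)$, for $i\le n$, is killed by a power of $p$.

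Reduction modulo $p$ embeds $\cO/p\cO$ in $\E(\F_p)$. It also embeds $(\cO/p\cO)[t^{\pm1}]$, since terms with different powers of $t$ have disjoint supports. The Ore field of this ring is therefore a sub-skew-field of $\E(\F_p)$ containing $\F_pG$, and it contains $\D_{\F_pG}$ by Proposition~\ref{prop:E}. The same Ore field embeds in $(\cO/p\cO)(\!(t)\!)=S/pS$. Thus $G$ is $n$-acyclic over $S/pS$, and the long exact sequence shows that $H_i(G;S)$ is $p$-divisible for $i\le n$.

If some $H_i(G;S)$ with $i\le n$ were nonzero, the lowest one would be finitely generated over $S$, since its module of cycles is a direct summand of $S\otimes C_i$. It would then be both $p$-divisible and killed by a single power of $p$, which is impossible.
\end{proof}

A contraction over $\cO(\!(t)\!)$ has expansions in $\M_j$ only modulo powers of $p$. The next proof removes the resulting error by using the rational fibration to exchange powers of $p$ for powers of $t$.

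\begin{prop}\label{prop:local}
Under the hypotheses of Proposition~\ref{prop:series}, if the orders refine $\varphi$, then $G$ is $n$-acyclic over $\M_j(\Z_{(p)})$ for all large $j$.
\end{prop}

\begin{proof}
For a map $X$ whose entries are periodic matrices, write $\deg X\ge a$ if they are all supported on pairs with $\varphi(g^{-1}g')\ge a$. For Laurent series in $t$, the same notation means that no exponent below $a$ occurs. The two meanings agree on $\cO[t^{\pm1}]$ by Proposition~\ref{prop:E}(2).

Apply \eqref{eq:trunc} over $\Q$ and multiply by a suitable power $q>1$ of $p$. This gives maps $\tau$ and $P$ over $\Z_{(p)}G$ with
\[
\partial\tau+\tau\partial=q-P,\qquad\deg P\ge1.
\]
Let $s_0$ be a contraction over $\cO(\!(t)\!)$. Choose an integer $c\ge0$ such that $\partial$, $\tau$, and $s_0$ have degree at least $-c$, and put $T=2c+1$. Since $P$ commutes with $\partial$, the map $\tau'=\tau\sum_{a=0}^{T-1}q^{T-1-a}P^a$ satisfies
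\[
\partial\tau'+\tau'\partial=q^T-P^T,\qquad\deg\tau'\ge-c.
\]

Delete from $s_0$ the terms with exponent at least $T+c$. What remains has finitely many entries, all in $\cO[t^{\pm1}]$, so for large $j$ its reduction modulo $q^T$ is defined over $\M_j(\Z/q^T)$. Lifting residues to integers in $[0,q^T)$ gives a map $s$ over $\M_j(\Z_{(p)})$ with $\deg s\ge-c$. The part of $1-\partial s-s\partial$ of degree less than $T$ is divisible by $q^T$. So we can write
\[
\partial s+s\partial=1-P_1-q^TP_2,\qquad\deg P_1\ge T,\qquad\deg P_2\ge-2c,
\]
with $P_1$ and $P_2$ defined over $\M_j(\Z_{(p)})$. The left side commutes with $\partial$, whence
\[
q^T(\partial P_2-P_2\partial)=P_1\partial-\partial P_1 .
\]
The coefficients are torsion-free, so $\deg(\partial P_2-P_2\partial)\ge T-c$.

Now put $s'=s+\tau'P_2$. Then
\[
\partial s'+s'\partial=1-P_1-P^TP_2-\tau'(\partial P_2-P_2\partial),
\]
and each of the last three terms has degree at least $T-2c=1$. Because the orders refine $\varphi$, their entries have positive $j$-degree. Hence $\partial s'+s'\partial$ is invertible over $\M_j(\Z_{(p)})$.
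\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a ring, and let $G$ be a group of type $\FP_n(R)$ with a tower. Suppose that $G$ is $n$-acyclic over $\D_{\F_pG}$ whenever $pR\ne R$. If $R$ has characteristic zero, suppose also that the orders refine an epimorphism $\varphi\colon A_0\to\Z$ whose kernel is of type $\FP_n(\Q)$ and whose monodromy is $p$-integral for all deep primes $p$. Then almost all integer-valued $\eta$ are nonzero with kernel of type $\FP_n(R)$.
\end{thm}

\begin{proof}
If $R$ has positive characteristic $m$, then $R[1/m]=0$. Otherwise, Lemma~\ref{lem:spread} gives an $m$ such that $\ker\varphi$ is of type $\FP_n(R[1/m])$, and by Lemma~\ref{lem:novikov} almost all integer-valued $\eta$ are nonzero with kernel of this type.

Let $p$ be one of the finitely many primes dividing $m$ with $pR\ne R$; in positive characteristic there is at least one. By Lemma~\ref{lem:rings}(1) and Corollary~\ref{cor:field}, almost all integer-valued $\eta$ are nonzero with kernel of type $\FP_n(\F_p)$. If $p$ is deep, then $R$ has characteristic zero and $G$ is of type $\FP_n(\Z_{(p)})$. Proposition~\ref{prop:local} applies to $\varphi$, and also to $-\varphi$ with the reversed orders. By Lemma~\ref{lem:novikov}, almost all integer-valued $\eta$ have kernel of type $\FP_n(\Z_{(p)})$. Lemma~\ref{lem:rings}(2) completes the proof.
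\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (a) and (b). Pass to a finite-index RFRS subgroup with its standard tower; if there are deep primes, take the one provided by (b). If $R$ has characteristic zero and no deep primes, then (a) and Corollary~\ref{cor:field} provide a character with kernel of type $\FP_n(\Q)$, after replacing the group by some $G_j$. In all cases, Theorem~\ref{thm:main} gives the required fibration.

Conversely, suppose that a finite-index subgroup $H$, which we may take to be RFRS, maps onto $\Z$ with kernel $N$ of type $\FP_n(R)$. Then (a) follows from Lemma~\ref{lem:rings}(1) and Theorem~\ref{thm:fisher}. If $p$ is deep, then $N$ is of type $\FP_n(\Z_{(p)})$, and hence of type $\FP_n(\Q)$. For $i\le n$, the module $H_i(N;\cO)=H_i(H;\cO[t^{\pm1}])$ is finitely generated over the Noetherian ring $\cO$. Its image in $H_i(N;\D_N)=H_i(N;\cO)[1/p]$ is a submodule $W$ as in Definition~\ref{def:integral}.
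\end{proof}

\section{Alexander modules of finite covers}\label{sec:alexander}

Let $G$ be a group of type $\FP_n(\Z)$ with a tower. For $i\le n$, the Alexander module $H_i(K_l;\Z)=H_i(G_l;\Z A_l)$ is finitely generated over $\Z A_l$. Let $Z_l$ be the set of primes in the support of at least one of these modules. Recall that $\Z A_l$ is a unique factorisation domain and a Jacobson ring, that its maximal ideals have finite residue fields, and that $\dim\Z A_l/\fp=\rk A_l+1-\operatorname{ht}\fp$.

\begin{defn}[monic maps]
Let $\varphi\colon A_j\to\Z^k$ have finite cokernel, and for $l\ge j$ let $B_l$ be its kernel in $A_l$. We call $\varphi$ \emph{monic} if, for all large $l$ and all $\fp\in Z_l$ of height at most $k$, the ring $\Z A_l/\fp$ is a finitely generated $\Z B_l$-module.
\end{defn}

Comparing dimensions shows that such a prime $\fp$ has height exactly $k$ and that $\fp\cap\Z B_l=0$. In particular, if there is a monic map, then neither $(0)$ nor any $(p)$ lies in $Z_l$ for large $l$. By Lemma~\ref{lem:support}, \ref{D3}, and \ref{D2}, it follows that
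\begin{equation}\label{eq:acyclic}
G\text{ is $n$-acyclic over }\D_{\F G}\text{ for every prime field }\F.
\end{equation}

Let $A$ be free Abelian of finite rank and let $\chi\colon A\to\Z$ be nonzero. We call $\Delta\in\Z A$ \emph{$\chi$-monic} if the minimum and the maximum of $\chi$ on $\supp\Delta$ are each attained at a single point, with coefficient $\pm1$. This holds if and only if $\Z A/(\Delta)$ is finitely generated as a module over $\Z[\ker\chi]$.

\begin{lem}\label{lem:homology-monic}
Let $\varphi\colon A_0\to\Z^k$ be an epimorphism. If every finite-index subgroup of $\ker\varphi$ has finitely generated integral homology in degrees $\le n$, then $\varphi$ is monic.
\end{lem}

\begin{proof}
Fix $l$, and write $A=A_l$ and $B=B_l$. We first prove:
\begin{itemize}
\item[($*$)] if $\fq\in Z_l$ and $B$ has finite image in $\Z A/\fq$, then $\Z A/\fq$ is finitely generated as an Abelian group.
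\end{itemize}
Let $B'\le B$ be the subgroup of elements mapping to $1$, and let $N'$ be its preimage in $G_l$, which has finite index in $\ker\varphi$. By Lemma~\ref{lem:support}, applied to $\Z A$ and to $\Z[A/B']$, the prime $\fq$ contains the annihilator of $H_i(G_l;\Z[A/B'])=H_i(N';\Z)$ for some $i\le n$. The quotient of $\Z A$ by this annihilator acts faithfully on a finitely generated Abelian group, which proves ($*$).

Let $\fp\in Z_l$ have height at most $k$. Put $S=\Z A/\fp$, and let $S_0$ be the image of $\Z B$ in $S$. By Noether normalisation, there is a nonzero $h\in S_0$ such that $S[1/h]$ is finite over a polynomial subring $S_0[1/h][x_1,\dots,x_e]$. Take a maximal ideal of $S_0[1/h]$, extend it to the polynomial ring, and choose a prime of $S[1/h]$ lying over the extension. If $e>0$, the corresponding quotient of $S$ is an infinite ring of positive characteristic in which $B$ has finite image, contradicting ($*$). So $e=0$. Then $\dim S_0=\dim S\ge\dim\Z B$, whence $S_0=\Z B$.

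It remains to show that each $a\in A$ is integral over $\Z B$ in $S$. Let $\mu$ be its minimal polynomial over the field of fractions of $\Z B$; its coefficients lie in $\Z B[1/h]$. Let $p$ be a prime, and let $\zeta\colon B\to\overline\Q_p^{\,\times}$ be a character of finite order with $\zeta(h)\ne0$. The ring $S[1/h]$ is finite over its subring $\Z B[1/h][x]/(\mu)$. So every root of $\zeta(\mu)$ is the image of $a$ under a homomorphism $S\to\overline\Q_p$ extending $\zeta$. By ($*$) these roots are algebraic integers, and hence so are the coefficients of $\zeta(\mu)$.

Suppose that some coefficient of $\mu$ is $b/c$ in lowest terms, where $c\in\Z B$ is not a unit. There is a maximal ideal containing $c$ but not $b$; let $p$ be its residue characteristic. The resulting character $B\to\overline\F_p^{\,\times}$ lifts to a character $\zeta$ of finite order, which may be multiplied by any character of $p$-power order. These lifts are Zariski dense, so one of them satisfies $\zeta(hc)\ne0$. But $\zeta(b)$ is a $p$-adic unit and $\zeta(c)$ is not, so $\zeta(b/c)$ is not integral. This is a contradiction.
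\end{proof}

We want to perturb one coordinate of a monic map without losing monicity at any level of the tower. The following lemma supplies the necessary uniformity. For $k=1$ it is contained in \eqref{eq:acyclic}.

\begin{lem}\label{lem:J}
If there is a monic map to $\Z^k$, then the kernel $J$ of any homomorphism $G\to\Z^{k-1}$ is $n$-acyclic over $\D_J$.
\end{lem}

\begin{proof}
Suppose that $L$ is the kernel of an epimorphism $A_j\to\Z^r$, where $0\le r<k$, and that $L$ is of type $\FP_n(\Q)$. For large $l$ and $i\le n$, the $\Q A_l$-module $H_i(K_l;\Q)$ has Krull dimension at most $\rk A_l-k$. This is less than the rank of $L_l=(L\cap G_l)/K_l$, so the module is torsion over $\Q L_l$. Hence $L\cap G_l$ is $n$-acyclic over the field of fractions of $\Q L_l$. By \ref{D3} and \ref{D2}, Corollary~\ref{cor:field} applies to $L$, and it allows us to increase $r$ by one. Starting from $r=0$, and replacing $G$ by some $G_j$ at the end, we obtain a normal subgroup $N$ of type $\FP_n(\Q)$ with $G/N\cong\Z^k$.

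Put $I=N\cap J$ and $M=H_i(I;\D_I)$, where $i\le n$. By \ref{D1}, $M$ is a module over $\D_I*(G/I)$ that is finitely generated over $\D_I*(N/I)$. Fix a finite generating set, and let $M_d$ be the $\D_I$-span of its translates by the ball of radius $d$ in $N/I$. Then $\dim M_d=O(d^{\,\rk N/I})$. Since $G/I$ is Abelian, for each $g\in G$ there is a constant $c$ such that $gM_d\subset M_{d+c}$ for all $d$. But $\rk J/I>\rk N/I$, so the translates of any element of $M$ by a large ball in $J/I$ are linearly dependent. Thus $M$ is torsion over $\D_I*(J/I)$, and its Ore localisation $H_i(J;\D_J)$ is zero.
\end{proof}

\begin{lem}\label{lem:persist}
Let $\varphi=(\varphi_1,\varphi')\colon A_0\to\Z\times\Z^{k-1}$ be monic, and let the orders refine $\varphi_1$. Then $(\eta,\varphi')$ is monic for almost all integer-valued $\eta$.
\end{lem}

\begin{proof}
Let $J=\ker\varphi'\le G$ and $J_l=(J\cap G_l)/K_l$. For a character $\chi$ of $A_l$, let $\Lambda_l^\chi\subset\widehat{\Q G_l}^\chi$ be the subring of series supported on finitely many cosets of $J$.

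By Lemma~\ref{lem:J} and \ref{D1}, $G$ has a contraction over $\D_J*(G/J)\subset\E(\Q)$. By Proposition~\ref{prop:E}(2) and \eqref{eq:block}, the group $G_j$ is $n$-acyclic over $\Lambda_j^\eta$ for almost all $\eta$. The reversed orders give the same for $-\eta$. Fix a large $j$ and a set $F_j$ as in Definition~\ref{def:eventually} that works for both signs, and let $\eta$ be integer-valued and come from a $\theta$ that is positive on $F_j$. Then $G_j$ is $n$-acyclic over $\Lambda_j^\chi$ for all
\[
\chi=\pm(\eta+\lambda\varphi_1),\qquad\lambda\ge0.
\]
Such a $\chi$ is nonzero on $J_j$, as otherwise $\Lambda_j^\chi=\Q G_j$. So $(\eta,\varphi')$ has finite cokernel. For every $l\ge j$, Shapiro's lemma shows that $G_l$ is $n$-acyclic over $\Lambda_l^\chi$, and hence over its quotient $\widehat{\Q J_l}^\chi\otimes_{\Z J_l}\Z A_l$.

Let $l$ be large and let $\fp\in Z_l$ have height $k$. There are finite ring extensions
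\[
\Z B_l\subset\Z J_l/(\fp\cap\Z J_l)\subset\Z A_l/\fp .
\]
It follows that $\fp\cap\Z J_l$ has height one, and is generated by a $\varphi_1$-monic element $\Delta$. We claim that $\Delta$ is a unit of $\widehat{\Q J_l}^\chi$ for each $\chi$ as above. If not, it is killed by a homomorphism from this ring to an algebraically closed field $\Omega$. The induced map $\Z J_l/(\Delta)\to\Omega$ extends to $\Z A_l/\fp$. Then $G_l$ is $n$-acyclic over $\Omega$, which contradicts Lemma~\ref{lem:support} because every prime containing $\fp$ lies in $Z_l$.

Initial forms with respect to $\chi$ are multiplicative, and the units of $\Q J_l$ are monomials. So each $\chi$ attains its minimum on $\supp\Delta$ at a single point. For either sign, this point depends continuously on $\lambda\in[0,\infty)$ and is therefore constant. For large $\lambda$ it is the point where $\pm\varphi_1$ is minimal, so its coefficient is $\pm1$. Taking $\lambda=0$, we see that $\Delta$ is $\eta$-monic. Hence $\Z J_l/(\Delta)$, and with it $\Z A_l/\fp$, is finite over the group ring of the kernel of $\eta$ in $J_l$.
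\end{proof}

\begin{lem}\label{lem:monic-integral}
Let $(\varphi_1,\varphi')\colon A_0\to\Z\times\Z^{k-1}$ be monic, where $\varphi_1$ is onto and has kernel $N$ of type $\FP_n(\Q)$. Then the monodromy of $\varphi_1$ is $p$-integral for every prime $p$.
\end{lem}

\begin{proof}
We use the notation of Section~\ref{sec:main} for $\varphi_1$. Let $D_j$ be the Ore field of $\Q[N/K_j]$, and let $\cR_j=D_j[t^{\pm1}]$. The decomposition \eqref{eq:elementary} involves finitely many elements of $\D_N$. For large $j$ we may apply $\pi_j$ to all of them, and this preserves their valuations. So $\cR_j\otimes C'_\bullet$ has the same decomposition, with $\pi_j(u)$ in place of $u$. In particular,
\[
\dim_{D_j}H_i(\cR_j\otimes C'_\bullet)=b_i^{(2)}(N;\Q)\qquad(i\le n).
\]
This homology maps onto $H_i(G;\cR_j)=H_i(N;D_j)$, whose dimension is at least $b_i^{(2)}(N;\Q)$ by \ref{D3}. The map is thus an isomorphism, and each $\cR_j/\cR_j\pi_j(u)$ is a summand of some $H_i(G;\cR_j)$ with $i\le n$.

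Let $B$ be the kernel of $\varphi_1$ in $A_j$, which is an Abelian normal subgroup of finite index in $N/K_j$. The ring $\cR_j$ is obtained from $\Z Q_j$ by inverting the nonzero elements of $\Z B$. So $H_i(G;\cR_j)$ is the corresponding localisation of $H_i(G;\Z Q_j)=H_i(K_j;\Z)$. It is a finitely generated module over a localisation of $\Z A_j$ that is a principal ideal domain, and its support consists of primes of height at most one in $Z_j$. For large $j$, each such prime is generated by a $\varphi_1$-monic element; when $k\ge2$ there are no such primes. Hence $H_i(G;\cR_j)$ is killed by a $\varphi_1$-monic element $\Delta\in\Z A_j$.

It follows that $\Delta\in\cR_j\pi_j(u)$. Lemma~\ref{lem:gauss}(1) holds over $D_j$ with the same proof, so the extreme coefficients of $\pi_j(u)$ have valuation zero. The same is then true of $u$, and Lemma~\ref{lem:gauss}(2) applies.
\end{proof}

\begin{thm}\label{thm:monic}
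If $\varphi\colon A_0\to\Z^k$ is monic, then for some $j$ there is an epimorphism $A_j\to\Z^k$ with kernel of type $\FP_n(\Z)$. If $\ker\varphi$ is finitely presented, then the new kernel can be chosen finitely presented too.
\end{thm}

\begin{proof}
Write $\varphi=(\varphi_1,\varphi')$ and choose orders refining $\varphi_1$. By \eqref{eq:acyclic}, Corollary~\ref{cor:field}, and Lemma~\ref{lem:persist}, there is an $\eta\colon A_j\to\Z$ such that $(\eta,\varphi')$ is monic and $\ker\eta$ is of type $\FP_n(\Q)$. Replace $G$ by $G_j$ and $\varphi_1$ by $\eta$, rescaled to be onto. By Lemma~\ref{lem:monic-integral}, the monodromy of $\varphi_1$ is now $p$-integral for every $p$. Choose orders refining the new $\varphi_1$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:persist}, a second replacement keeps $\varphi$ monic and makes $L=\ker\varphi_1$ of type $\FP_n(\Z)$. This settles the case $k=1$.

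For $k\ge2$, we show that $\varphi'$ is monic for the tower inherited by $L$; induction on $k$ then proves the first assertion. Put $L_l=(L\cap G_l)/K_l$. The Alexander modules of $L$ are again the groups $H_i(K_l;\Z)$, and they are finitely generated over $\Z L_l$ for $i\le n$. So, modulo their common annihilator, $\Z A_l$ is a finite extension of $\Z L_l$. Any prime $\fq$ in their support over $\Z L_l$ therefore lies under a prime $\fp\in Z_l$ with $\operatorname{ht}\fp=\operatorname{ht}\fq+1$. If $\operatorname{ht}\fq\le k-1$ and $l$ is large, then $\Z L_l/\fq\subset\Z A_l/\fp$ is finite over $\Z B_l$, as required.

For the last assertion we use a theorem of Renz \cite{Ren}: the character sphere of a finitely presented group $H$ has an open subset $\Sigma^2(H)$ such that a subgroup containing $[H,H]$ is finitely presented if and only if all nonzero characters vanishing on it lie in $\Sigma^2(H)$. In each replacement above we are free to use $\eta+\lambda\varphi_1$ instead of $\eta$, for any integer $\lambda\ge0$. As $\lambda\to\infty$, the subspace of $H^1(G_j;\R)$ spanned by the coordinates of $(\eta+\lambda\varphi_1,\varphi')$ converges to the one spanned by those of $\varphi$. So for large $\lambda$ the kernel remains finitely presented.
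\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
The finite-index subgroups of a group of type $\FP_n(\Z)$ have finitely generated homology in degrees $\le n$. For the converse in Theorem~\ref{thm:C}, restrict the given map to a finite-index RFRS subgroup with its standard tower, and apply Lemma~\ref{lem:homology-monic} and Theorem~\ref{thm:monic}. A finitely presented group of type $\FP_n(\Z)$ is of type $\mathtt F_n$, so this proves Theorem~\ref{thm:C}. Theorem~\ref{thm:A} combines the case $k=1$ with the case $R=\Z$ of Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Lemma~\ref{lem:spread}, the kernel of the rational fibration is of type $\FP_n(\F_p)$ for all but finitely many $p$. We may therefore assume that $G$ is RFRS and that all the fibrations are defined on $G$ itself. Use the standard tower.

If $G/N\cong\Z^r$ and $N$ is of type $\FP_n(\F)$, then for $i\le n$ the module $H_i(K_l;\F)$ is finitely generated over $\F[(N\cap G_l)/K_l]$. So the primes in its support have height at least $r$ in $\F A_l$. By Lemma~\ref{lem:support}, a prime in $Z_l$ of residue characteristic zero has height at least $k+1$. A prime in $Z_l$ containing $p$ has height at least $k$ in $\F_pA_l$, and so again at least $k+1$ in $\Z A_l$. Thus every epimorphism $A_0\to\Z^k$ is monic, and Theorem~\ref{thm:monic} applies.
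\end{proof}

\section{Applications}\label{sec:app}

\subsection{Abelian subgroups}
Let $G$, $\varphi$, $N$, and $\F$ be as in Theorem~\ref{thm:E}. Refining the rational lower central series of $G$ gives a finite or infinite chain $N=N_0>N_1>\cdots$ of normal subgroups of $G$, with trivial intersection, such that $N_j/N_{j+1}$ is infinite cyclic and central in $G/N_{j+1}$. Fix epimorphisms $\theta_j\colon N_j\to\Z$ with kernels $N_{j+1}$. Together with an order on $\Z^k$, they define a lexicographic bi-invariant order on $G$.

For $L\le G$, let $S_L$ be the ring of Malcev--Neumann series over $\F$ whose support is a well-ordered subset of $L$ meeting only finitely many cosets of $N$. Then $S_{L\cap N}$ is a skew-field and $S_L=S_{L\cap N}*\varphi(L)$. Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$.

A pair $(L,I)$ is \emph{admissible of level $j$} if $L\cap N=N_j$ and $I$ is a proper left ideal of $S_L$ that contains, for each $a\in\{1,\dots,k\}$, a nonzero element $u_a$ supported in $\varphi^{-1}(\Z e_a)$. A nonzero series supported in one coset of $N$ is a unit. So each $u_a$ meets at least two cosets, and $\varphi(L)$ has finite index in $\Z^k$.

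\begin{lem}\label{lem:slope}
Let $(L,I)$ be admissible of level $j$, with $N_j\ne1$. Then $\theta_j$ extends to a character $\chi\colon L\to\R$ such that $I$ contains no element $1+x$ with $\chi>0$ on $\supp x$.
\end{lem}

\begin{proof}
Let $V=S_L/I$ and $v=1+I$. If the $a$th coordinate of $\varphi(g)$ has large absolute value, then a left translate of $u_a$ expresses $gv$ in terms of vectors $g'v$ for which this absolute value is smaller and the other coordinates are unchanged. So $V$ is finite-dimensional over $S_{N_j}$.

The function $\nu(d)=\min\theta_j(\supp d)$ is a valuation on $S_{N_j}$, invariant under conjugation by $L$. Choose a basis of $V$, and let $w(x)$ be the least valuation of a coordinate of $x\in V$. Let $t_1,\dots,t_k\in L$ map to a basis of $\varphi(L)$. They act semilinearly, so there is a $c$ such that $w(t_a^{\pm1}x)\ge w(x)-c$ for all $a$ and $x$. The commutator $[t_a^r,t_b^{\pm r}]\in N_j$ changes $w$ by exactly $\pm r^2\theta_j([t_a,t_b])$, and lowers it by at most $4cr$. Letting $r\to\infty$ gives $\theta_j([t_a,t_b])=0$. Hence $L/N_{j+1}$ is free Abelian, and $\theta_j$ extends to a character $\theta\colon L\to\Z$ vanishing on each $t_a$.

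The formula $h(\varphi(g))=w(gv)-\theta(g)$ defines a function $h\colon\varphi(L)\to\Z$. It satisfies $h(z)\ge h(0)-c'|z|$ for some $c'$, where $|z|$ is the Euclidean norm. For $\varepsilon>0$, let $z_\varepsilon$ minimise $h(z)+\varepsilon|z|^2$. Then $\varepsilon|z_\varepsilon|\le c'$, and
\begin{equation}\label{eq:convex}
h(z_\varepsilon+y)-h(z_\varepsilon)\ge-2\varepsilon\langle z_\varepsilon,y\rangle-\varepsilon|y|^2\qquad(y\in\varphi(L)).
\end{equation}
Let $\xi$ be a limit of $-2\varepsilon z_\varepsilon$ along a sequence $\varepsilon\to0$, and put $\chi=\theta+\langle\xi,\varphi\rangle$.

Suppose that $1+\sum_yd_yg_y\in I$, where the sum is finite, $d_y\in S_{N_j}$, and $\varphi(g_y)=y$. Take $g\in L$ with $\varphi(g)=z_\varepsilon$. From $gv=-\sum_ygd_yg_yv$ we obtain
\[
h(z_\varepsilon)\ge\min_y\bigl(\nu(d_y)+\theta(g_y)+h(z_\varepsilon+y)\bigr).
\]
Using \eqref{eq:convex} and passing to the limit gives $\min_y(\nu(d_y)+\chi(g_y))\le0$. So $\chi$ is not positive on the support of $\sum_y d_yg_y$.
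\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The Malcev--Neumann embedding is Hughes-free, so $\D_{\F N}\subset S_N$. Hence $H_i(G;S_G)=H_i(N;S_N)$ is a nonzero $S_G$-module of finite dimension over $S_N$. If $I_0$ is the annihilator of a nonzero vector, then $(G,I_0)$ is admissible of level $0$.

Given an admissible pair $(L,I)$ of level $j$ with $N_j\ne1$, take $\chi$ as in Lemma~\ref{lem:slope} and put $L'=\ker\chi$. Let $I'$ consist of the restrictions to $L'$ of those elements of $I$ on whose support $\chi\ge0$. Then $L'\cap N=N_{j+1}$, and $I'$ is a left ideal of $S_{L'}$, which is proper by the lemma.

For a nonzero $u\in S_L$, let $Y(u)$ be the finite set consisting of the least element of $\supp u$ in each coset of $N$ that it meets. The character $\chi$ is non-decreasing on each coset of $N_j$ in $L$. So its minimum on $\supp u_a$ is attained at some $g\in Y(u_a)$, and the restriction $u_a'$ of $g^{-1}u_a$ to $L'$ satisfies $Y(u_a')\subset g^{-1}Y(u_a)$. The elements $u_a'$ show that $(L',I')$ is admissible of level $j+1$, and
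\[
Y(u_a')^{-1}Y(u_a')\subset Y(u_a)^{-1}Y(u_a).
\]

Iterating, we obtain subgroups $G=L_0\ge L_1\ge\cdots$ with $L_j\cap N=N_j$. For each $a$ we also obtain a decreasing sequence of finite sets, the $j$th of which lies in $L_j$ and contains an element mapping to a nonzero multiple of $e_a$. So $Z=\bigcap_jL_j$ contains such an element for every $a$. Since $Z\cap N=1$, the map $\varphi$ sends $Z$ isomorphically onto a finite-index subgroup of $\Z^k$.
\end{proof}

The proof uses central series, and we do not know whether Theorem~\ref{thm:E} holds for all finitely generated RFRS groups.

\subsection{Cubulated hyperbolic groups}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
In both parts we may assume that $G$ is finitely generated, since any of the fibrations in question implies this. Right-angled Artin groups are virtually RFRS \cite{Ago08} and residually torsion-free nilpotent \cite{DK}. After passing to a finite-index subgroup, $G$ is RFRS, residually torsion-free nilpotent, and of finite cohomological dimension, and the given map to $\Z^2$ is defined on $G$. We use the standard tower.

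For (1), let $N$ be the kernel of an epimorphism $A_j\to\Z^r$, where $r\ge2$, and suppose that $N$ is of type $\FP_n(R)$. It is enough to increase $r$ by one. Let $\F$ be a prime field with $\F\otimes R\ne0$. By Lemma~\ref{lem:rings}, the numbers $b_i^{(2)}(N;\F)$ are finite for $i\le n$. As $G$ does not contain $\Z^2$, Theorem~\ref{thm:E} shows that they vanish. If $R$ has positive characteristic, Theorem~\ref{thm:main} applies to $N$ and we are done.

If $R$ has characteristic zero, then Corollary~\ref{cor:field} gives an epimorphism $(N\cap G_l)/K_l\to\Z$ with kernel $N'$ of type $\FP_n(\Q)$. Since $G_l/N'\cong\Z^{r+1}$, Theorem~\ref{thm:E} gives $H_i(N';\D_{N'})=0$ for $i\le n$. The monodromy is therefore $p$-integral for every $p$. Theorem~\ref{thm:main}, applied to $N\cap G_l$ with its inherited tower, now produces a virtual epimorphism from $G$ to $\Z^{r+1}$ with kernel of type $\FP_n(R)$.

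For (2), a kernel of type $\FP_\infty(R)$ is of type $\FP_\infty(\F)$ for some prime field $\F$, by Lemma~\ref{lem:rings}. Take $n=\cd_\F G$. By (1), a finite-index subgroup $H$ maps onto $\Z^{n+1}$ with kernel $N$ of type $\FP_n(\F)$, and hence of type $\FP(\F)$. Fel'dman's theorem \cite[Theorem 2.4]{Fel} then gives $\cd_\F H=\cd_\F N+n+1>n$, which is impossible.
\end{proof}

\end{document}
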